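\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Three homomorphism densities can define a region\\ with a fractal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The densities of the edge and the triangle fill a region bounded by countably many algebraic curves. Hatami and Norin showed that longer lists of graphs can produce nowhere differentiable functions, once the region is intersected with a hyperplane and projected to a plane. We construct three graphs for which an open piece of the boundary of the region of homomorphism densities is itself the graph of a continuous nowhere differentiable function, with Hausdorff dimension arbitrarily close to $3$. Two graphs never suffice, and the boundary always has Lebesgue measure zero. For induced densities we remove the hyperplane, but not the projection.
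\end{abstract}

\section{Introduction}

The \emph{homomorphism density} $t(F;G)$ is the probability that a uniformly random map $V(F)\to V(G)$ sends every edge of $F$ to an edge of $G$. The \emph{profile} $P(\cF)$ of a finite list $\cF$ of graphs is the closure of the set of vectors $(t(F;G))_{F\in\cF}$. It records every inequality between these densities. Limits of induced subgraph densities define an analogous region $T(\cF)$, and every region of either kind is a linear image of a region of the other kind. The study of such regions goes back to Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS}.

The profiles that have been computed are tame. Razborov~\cite{Raz} completed the description of $P(K_2,K_3)$ and Reiher~\cite{Rei} that of $P(K_2,K_p)$. Blekherman and Raymond~\cite{BR26} recently found the lower boundary of $P(K_2,K_p,K_q)$. Each of these boundaries consists of countably many algebraic pieces. Liu, Mubayi and Reiher~\cite{LMR} proved that the minimum and the maximum of any linear combination of induced densities are continuous and almost everywhere differentiable functions of the edge density.

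Hatami and Norin~\cite{HN} asked whether the boundary is almost everywhere differentiable for every list of graphs. They constructed a linear equation in subgraph densities such that, subject to this equation, the minimum edge density is nowhere differentiable on an interval as a function of the induced density of the path $P_4$. This function describes a projection of a hyperplane section of $T(\cF)$, and they point out that nothing follows about the boundary of the region itself. Later work showed that the solutions of a single equation can be far more complicated~\cite{CKM,GKL}. For hypergraphs, Liu and Pikhurko~\cite{LP} found a boundary function which attains its maximum on a Cantor-type set, although that function is still differentiable almost everywhere.

We show that the boundary of a profile need not be almost everywhere differentiable. Theorem~\ref{thm:main} gives, for every $\eps>0$, three graphs such that an open piece of the boundary of $P(F_0,F_1,F_2)\subseteq\RR^3$ is the graph of a continuous nowhere differentiable function, and has Hausdorff dimension greater than $3-\eps$. No section or projection is taken, and the number of graphs is optimal. Corollary~\ref{cor:quantum} deduces that a planar projection of an entire region $T(\cF)$ can have a nowhere differentiable boundary arc of dimension greater than $2-\eps$. The formal question in~\cite{HN} is posed for $T(\cF)$. We settle it for $P(\cF)$, but not for $T(\cF)$ without a projection.

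As in~\cite{HN}, the roughness comes from reading one sequence of discrete choices with two different rates of decay. We use the power sums $\sum n_i^{-k}$ and $\sum n_i^{-\ell}$ of a sequence of integers. (For earlier uses of power sums in profiles, see~\cite{BR23}.) The new difficulty is that without a hyperplane we must also control graphs which only approximately encode such a sequence, since these would ordinarily smooth out the boundary. We construct ratios of densities which compute the power sums and are insensitive, to any prescribed order, to all perturbations. In this respect they resemble Kupka's counterexample~\cite{Kup} to Sard's theorem in infinite dimensions.

Section~\ref{sec:prel} sets up the notation. The ratios are constructed in Section~\ref{sec:force}, and the function they produce is analysed in Section~\ref{sec:psi}. Section~\ref{sec:main} contains the statement and the proof of the main theorem, and Section~\ref{sec:conc} discusses its sharpness.

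\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and need not be connected.

\subsection{Graphons and quantum graphs}

We use the following standard facts from~\cite{Lov}. A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$ on a probability space $\Omega$, and
\[
t(F;W)=\int_{\Omega^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,dx .
\]
The profile $P(\cF)$ is exactly the set of vectors $(t(F;W))_{F\in\cF}$. The density of a disjoint union is the product of the densities of its parts. A \emph{quantum graph} is a formal real linear combination of graphs, and $t(\cdot;W)$ is extended linearly. With disjoint union as the product, every polynomial in graphs is a quantum graph.

\subsection{Systems and patterns}

A \emph{system} $\cS$ consists of three measure spaces $X,Y,Z$, each of total mass at most $1$, and measurable functions $A\colon X\times Y\to[0,1]$ and $B\colon X\times Z\to[0,1]$. A \emph{pattern} is a graph without isolated vertices whose vertices have types $X$, $Y$, $Z$, and in which every edge has exactly one end of type $X$. Its density $t(H;\cS)$ is defined as for graphons, with each vertex ranging over the space of its type and each edge contributing a factor $A$ or $B$.

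A \emph{form} is an expression $\sum_H\gamma_H\log t(H;\cS)$, with finitely many patterns $H$ and integers $\gamma_H$, such that for each type
\[
\sum_H\gamma_H\cdot(\text{number of vertices of $H$ of that type})=0 .
\]
Thus a form is unchanged when the three measures are multiplied by positive constants.

One graphon can simulate two systems. The proof uses the classical device of attaching homomorphically incomparable graphs; see~\cite{HeN}.

\begin{proposition}\label{p:encode}
One can associate two graphs $H^+,H^-$ with every pattern $H$, and two systems $\cS^+(W),\cS^-(W)$ with every graphon $W$, so that the following hold.
\begin{itemize}
\item[(i)] $t(H^\pm;W)=t(H;\cS^\pm(W))$ for all $H$ and $W$.
\item[(ii)] There are absolute constants $\lambda^\pm_X,\lambda^\pm_Y,\lambda^\pm_Z>0$ such that, for any two systems $\cS^+,\cS^-$ on countable spaces, some graphon $W$ satisfies
\[
t(H^\pm;W)=t(H;\cS^\pm)\prod_{v\in V(H)}\lambda^\pm_{\mathrm{type}(v)}\qquad\text{for all patterns }H.
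\]
\end{itemize}
\end{proposition}

\begin{proof}
For $1\le i\le6$, let $Q_i$ be the join of $K_i$ with a connected triangle-free graph of chromatic number $20-2i$, and choose a root in $Q_i$. Then $Q_i$ is connected, and each of its edges lies in a triangle. Its clique number is $i+2$ and its chromatic number is $20-i$, so there is no homomorphism $Q_i\to Q_j$ for $i\ne j$. Assign these six graphs to the six pairs consisting of a sign and a type.

To obtain $H^\pm$, attach to each vertex of $H$, at the root, a new copy of the appropriate $Q_i$. The corresponding space of $\cS^\pm(W)$ is $\Omega$, with its measure weighted by the rooted density of $Q_i$ in $W$. Both $A$ and $B$ are equal to $W$. This gives (i).

For (ii), pad each of the six given spaces to mass $1$ with a point at which $A$ and $B$ vanish. Take the disjoint union of $Q_1,\dots,Q_6$, give each vertex mass $1$, and blow up each root to an independent set which is a copy of the corresponding space. Put the given functions $A$ and $B$ between these sets, and normalize the measure. Call the result $W$.

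None of the added edges lies in a triangle. Hence a homomorphism from $Q_i$ to the support of $W$ avoids them, and so lands in the blow-up of $Q_i$. The rooted density of $Q_i$ therefore vanishes outside this blow-up, and on the blown-up root it is a positive absolute constant. The other points of the blow-up meet no added edge, so they contribute nothing to the density of a pattern.
\end{proof}

\subsection{Red-blue graphs and moments}

Given a system, put $\xi_x=A(x,\cdot)\in L^2(Y)$ and $\eta_x=B(x,\cdot)\in L^2(Z)$. The \emph{law} of the system is the image $\nu$ of the measure on $X$ under $x\mapsto(\xi_x,\eta_x)$.

Let $G$ be a graph without isolated vertices whose edges are colored red and blue. We regard $G$ as a pattern by giving its vertices type $X$, and subdividing each red edge by a vertex of type $Y$ and each blue edge by a vertex of type $Z$. Then $t(G;\cS)$ is the value of
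\begin{equation}\label{e:multi}
\int\prod_{uv\text{ red}}\langle\xi_u,\xi_v\rangle\prod_{uv\text{ blue}}\langle\eta_u,\eta_v\rangle\prod_{v\in V(G)}d\nu_v(\xi_v,\eta_v)
\end{equation}
when every $\nu_v$ equals $\nu$. For a finite signed measure $\nu'$ of bounded support, define the \emph{moments}
\[
M_{p,p'}(\nu')=\int\xi^{\otimes p}\otimes\eta^{\otimes p'}\,d\nu'(\xi,\eta)\in L^2(Y^p\times Z^{p'}).
\]
If $v$ has red degree $p_v$ and blue degree $p'_v$, then \eqref{e:multi} is the contraction of the tensors $M_{p_v,p'_v}(\nu_v)$ along the edges of $G$. Contracting one vertex at a time and applying the Cauchy--Schwarz inequality, we see that
\begin{equation}\label{e:CS}
\text{the absolute value of \eqref{e:multi} is at most }\prod_{v}\|M_{p_v,p'_v}(\nu_v)\|_2 .
\end{equation}

\subsection{Counting and extrapolation}

A \emph{structure} is a finite set with a mark on each element and a fixed number of symmetric binary relations. It is \emph{connected} if the union of the relations is connected. The \emph{shape} of a subset is the isomorphism class of the structure induced on it, and $\#(\Sigma,G)$ is the number of subsets of shape $\Sigma$ in $G$. The next fact is well known; for graphs the idea goes back to Whitney.

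\begin{proposition}\label{p:count}
If $1\le|\Sigma|\le r$, then $\#(\Sigma,G)$ is a polynomial in the numbers $\#(\Sigma',G)$, where $\Sigma'$ is connected and $1\le|\Sigma'|\le r$. This polynomial does not depend on $G$, has degree at most $r$, and has no constant term.
\end{proposition}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_p$ be the components of $\Sigma$. The product $\prod_i\#(\Sigma_i,G)$ counts $p$-tuples of subsets. The union of a tuple either has shape $\Sigma$ or has fewer than $p$ components, and the number of tuples with a given union depends only on the shape of that union. Now use induction on $p$.
\end{proof}

For all positive integers $q,d$ there are \emph{integers} $\gamma_0,\dots,\gamma_d$ such that
\begin{equation}\label{e:newton}
\sum_{j=0}^d\gamma_j\,p(q+j)=p(0)\qquad\text{for every polynomial $p$ of degree at most $d$.}
\end{equation}
This follows from Newton's formula $p(0)=\sum_{i\le d}\binom{-q}{i}\Delta^ip(q)$, where $\Delta$ is the forward difference. We will use \eqref{e:newton} to cancel error terms, as in Richardson extrapolation.

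\section{Forcing power sums}\label{sec:force}

For a finite or countable multiset $\bn=(n_i)$ of positive integers, write $\zeta_p(\bn)=\sum_in_i^{-p}$. If $\bn$ is nonempty and $0<\kappa\le1/\zeta_1(\bn)$, define the \emph{model system} $\cS(\bn,\kappa)$ as follows. Both $X$ and $Y$ consist of the pairs $(i,h)$ with $1\le h\le n_i$, where $(i,h)$ has mass $\kappa n_i^{-2}$. The space $Z$ consists of the indices $i$, where $i$ has mass $\kappa n_i^{-1}$. The function $A$ is the indicator of equality, and $B((i,h),i')$ is the indicator of $i=i'$.

For an arbitrary system, put
\begin{gather*}
\alpha(x)=\int A(x,y)\,dy,\qquad\beta(x)=\int B(x,z)\,dz,\\
R_1(x,x')=\langle\xi_x,\xi_{x'}\rangle,\qquad R_2(x,x')=\langle\eta_x,\eta_{x'}\rangle,\qquad\rho_i(x)=\int R_i(x,x')\,dx' .
\end{gather*}
Its \emph{defect} is
\begin{equation}\label{e:defect}
D=\log\frac{\iint R_1\alpha}{\iint R_1^2}+\log\frac{\iint R_1\beta}{\iint R_1R_2}+\log\frac{\iint R_2\beta}{\iint R_2^2}
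+\sum_{(f,g)}\log\frac{\int f^2\int g^2}{(\int fg)^2},
\end{equation}
where $(f,g)$ runs over the pairs $(\alpha,\beta^2)$, $(\rho_1,\beta^4)$ and $(\rho_2,\beta^2)$. In the double integrals, $\alpha$ and $\beta$ are evaluated at the first variable. Every integral in \eqref{e:defect} is the density of a pattern, and $D$ is a form. All six summands are nonnegative, by the inequalities $R_1\le\alpha$ and $R_2\le\beta$ and by Cauchy--Schwarz. They all vanish on model systems. If the function $A$ of a model system is multiplied by $e^{-y}$, where $y\ge0$, then the defect becomes $y$.

Forcing a structure through the equality cases of such inequalities is standard~\cite{Lov}. What we need in addition is an error which is an arbitrarily high power of the defect.

\begin{lemma}\label{lem:key}
For every integer $s\ge2$ there are a positive integer $k_0$ and forms $U_k$, defined for all sufficiently large multiples $k$ of $k_0$, with the following properties.
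\begin{itemize}
\item[(i)] $U_k(\cS(\bn,\kappa))=\log\zeta_k(\bn)$, and $U_k$ is unchanged when $A$ is multiplied by a constant in $(0,1]$.
\item[(ii)] For any two such multiples $k,\ell$ and any $\tau>0$, there are $C,\delta_0>0$ for which the following holds. Suppose that every pattern occurring in $D$, $U_k$ or $U_\ell$ has density at least $\tau$ in $\cS$, and that $D(\cS)<\delta\le\delta_0$. Then some finite nonempty multiset $\bn$ satisfies
\[
|U_k(\cS)-\log\zeta_k(\bn)|\le C\delta^s\qquad\text{and}\qquad|U_\ell(\cS)-\log\zeta_\ell(\bn)|\le C\delta^s .
\]
\end{itemize}
\end{lemma}

We first prove a stability statement with a small but absolute exponent, and then amplify it. An \emph{ideal measure} with parameters $(\bn,a,b,\kappa)$ puts mass $\kappa n_i^{-2}$ on each of the points $(\xi_{ih},\eta_i)$, $1\le h\le n_i$. Here the vectors $\xi_{ih}\in L^2(Y)$ are pairwise orthogonal with $\|\xi_{ih}\|^2=an_i^{-2}$, and the vectors $\eta_i\in L^2(Z)$ are pairwise orthogonal with $\|\eta_i\|^2=bn_i^{-1}$. The law of $\cS(\bn,\kappa)$ is ideal, with $a=b=\kappa$.

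\begin{lemma}\label{lem:stable}
Suppose that every integral in \eqref{e:defect} is at least $\tau>0$, and that $D(\cS)\le\eps^{100}$, where $\eps>0$ is sufficiently small in terms of $\tau$. Let $\nu$ be the law of $\cS$. Then there is an ideal measure $\nu_0$, with $\bn$ finite and possibly empty, such that
\[
\|M_{p,p'}(\nu-\nu_0)\|_2=O_{\tau,p,p'}(\sqrt\eps)\qquad\text{for all }p\ge0,\ p'\ge1 .
\]
Its parameters $a,b,\kappa$ lie between two positive constants depending only on $\tau$.
\end{lemma}

\begin{proof}
All constants may depend on $\tau$. Let $\mu$ be the measure on $X$, and put
\[
d_1(x,x')=\alpha(x)+\alpha(x')-2R_1(x,x'),\qquad d_2(x,x')=\beta(x)+\beta(x')-2R_2(x,x'),\qquad d=d_1+d_2 .
\]
The number $y+y'-2yy'$ is the probability that independent bits with means $y$ and $y'$ differ. Consequently $d_1$ satisfies the triangle inequality, although $d_1(x,x)$ may be positive, and
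\begin{equation}\label{e:dist}
\|\xi_x-\xi_{x'}\|_2^2\le\|\xi_x-\xi_{x'}\|_1\le d_1(x,x'),\qquad0\le\alpha(x)-R_1(x,x')\le d_1(x,x').
\end{equation}
The same holds for $d_2,\eta,\beta,R_2$.

The first three summands of \eqref{e:defect} give $\iint(R_1d+R_2d_2)\le2\eps^{100}$. For each pair $(f,g)$ in the last three, the number $c=\int fg/\int g^2$ lies in $[\tau,1/\tau]$ and satisfies $\int(f-cg)^2\le\eps^{100}$. Denote these three numbers by $c_1,c_2,c_3$. Call $x$ \emph{regular} if each of
\[
\int(R_1d+R_2d_2)(x,x')\,dx',\quad|\alpha-c_1\beta^2|(x),\quad|\rho_1-c_2\beta^4|(x),\quad|\rho_2-c_3\beta^2|(x)
\]
is at most $\eps^{40}$. The irregular points have measure $O(\eps^{20})$ by Markov's inequality. Call $x$ \emph{good} if it is regular and $\beta(x)\ge\eps$. In that case $\alpha(x)=\Omega(\eps^2)$.

\emph{Measures of balls.} Let $x$ be good and let $\eps^{20}\le\theta\le\eps^{17}$. On the ball $\{d(x,\cdot)\le\theta\}$ the function $R_1(x,\cdot)$ is within $\theta$ of $\alpha(x)$. Its integral outside this ball is at most $\eps^{40}/\theta\le\theta$. Hence the measure of the ball is within $2\theta/\alpha(x)$ of $\rho_1(x)/\alpha(x)$. Arguing in the same way for $d_2$, we obtain
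\begin{equation}\label{e:balls}
\mu\{d(x,\cdot)\le\theta\}=\frac{c_2}{c_1}\beta(x)^2+O(\eps^{15}),\qquad\mu\{d_2(x,\cdot)\le\theta\}=c_3\beta(x)+O(\eps^{15}).
\end{equation}
In particular these balls are nonempty, and so $d(x,x)\le2\eps^{20}$.

\emph{Two equivalence relations.} Let $x,x'$ be good. If $d(x',x'')\le\eps^{20}$, then $(R_1d)(x,x'')$ is within $3\eps^{20}$ of $(R_1d)(x,x')$. Such points $x''$ have measure $\Omega(\eps^2)$, so the regularity of $x$ gives $(R_1d)(x,x')=O(\eps^{20})$. On the other hand, $(R_1+d)(x,x')\ge\alpha(x)=\Omega(\eps^2)$. Thus every pair of good points satisfies
\[
\text{either}\quad d\le\eps^{17},\qquad\text{or}\quad d=\Omega(\eps^2)\ \text{ and }\ R_1\le\eps^{17}.
\]
The same argument gives this dichotomy for $d_2$ and $R_2$. By the triangle inequality, $d\le\eps^{17}$ and $d_2\le\eps^{17}$ are equivalence relations on the good points. We call their classes \emph{fine} and \emph{coarse}, respectively. Every coarse class is a union of fine classes.

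\emph{Rounding.} Keep only those coarse classes $X_i$ which contain a point $x_i$ with $\beta_i:=\beta(x_i)\ge2\eps$. Every point within $d_2$-distance $\eps^{17}$ of a point of $X_i$ has $\beta\ge\eps$. So $X_i$ and its fine classes differ from balls of radius $\eps^{17}$ only by irregular points. By \eqref{e:balls}, the measure of $X_i$ is $c_3\beta_i(1+O(\eps^{13}))$, and each of its fine classes has measure $(c_2/c_1)\beta_i^2(1+O(\eps^{13}))$. In particular, only $O(\eps^{-2})$ classes are kept.

Let $X_{ih}$, $1\le h\le n_i$, be the fine classes in $X_i$, and choose $x_{ih}\in X_{ih}$. Set $b=c_1c_3/c_2$, $a=c_1b^2$ and $\kappa=c_2b^2/c_1$. Comparing the two measures above and using \eqref{e:dist}, we find that, up to factors $1+O(\eps^{13})$,
\[
\beta_i=\frac b{n_i},\qquad\mu(X_{ih})=\frac{\kappa}{n_i^2},\qquad\|\xi_{x_{ih}}\|^2=\frac a{n_i^2},\qquad\|\eta_{x_i}\|^2=\frac b{n_i}.
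\]
By the dichotomy, the Gram matrix of the vectors $n_i\xi_{x_{ih}}/\sqrt a$ differs from the identity by $O(\eps^{13})$ in each entry, and hence by $O(\eps^{11})$ in operator norm. Applying its inverse square root produces orthogonal vectors $\xi_{ih}$ with $\|\xi_{ih}\|^2=an_i^{-2}$ and $\|\xi_{ih}-\xi_{x_{ih}}\|=O(\eps^{11})$. Obtain $\eta_i$ from $\eta_{x_i}$ in the same way. These vectors define $\nu_0$.

For $x\in X_{ih}$, the point $(\xi_x,\eta_x)$ is within $O(\eps^8)$ of $(\xi_{ih},\eta_i)$ by \eqref{e:dist}. The errors in the masses add up to $O(\eps^{13})$. Finally, a point $x$ outside $\bigcup X_i$ is either irregular or satisfies $\|\eta_x\|^2\le\beta(x)<2\eps$. Since $p'\ge1$, such points contribute $O(\sqrt\eps)$ to $M_{p,p'}(\nu)$.
\end{proof}

Next we describe the graphs that make up $U_k$. Fix an integer $r\ge2$, and put $L=2r^2+1$. Let $C_m^r$ be the graph on $\mathbb Z/m\mathbb Z$ in which distinct vertices are adjacent if their cyclic distance is at most $r$. For $m\ge L$ it remains connected after the deletion of any $r$ vertices.

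A \emph{constellation} is a red-blue graph built as follows. Take disjoint red copies of graphs $C_m^r$ with $m\ge L$, called \emph{satellites}, with $N=N(G)>0$ vertices in total. Add a blue copy of $C_{LN}^r$, called the \emph{hub}, and divide it into $N$ blocks of $L$ consecutive vertices. Finally, add a blue perfect matching between the satellite vertices and the middle vertices of the blocks.

A constellation has $(L+1)N$ vertices, $rN$ red edges and $(rL+1)N$ blue edges, and every vertex meets a blue edge. Suppose that all $\nu_v$ in \eqref{e:multi} equal one ideal measure. A nonzero term assigns the same $i$ to all vertices, one $h$ to each satellite, and an arbitrary $h$ to each hub vertex. Hence \eqref{e:multi} equals
\begin{equation}\label{e:ideal}
\omega^{N(G)}\zeta_{k(G)}(\bn),
\end{equation}
where
\[
\omega=\kappa^{L+1}a^rb^{rL+1},\qquad k(G)=E\cdot N(G)-(\text{number of satellites}),\qquad E=(r+1)L+2r+3 .
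\]
We view a constellation as a structure with three relations: red adjacency, blue adjacency, and lying in the same satellite. Each vertex is marked with its red and blue degrees in the whole constellation.

\begin{lemma}\label{lem:graphs}
There are positive integers $k_0,N_0$, depending on $r$, such that for every sufficiently large integer $q$ there are constellations $G_0,\dots,G_{r^2}$ with the following properties.
\begin{itemize}
\item[(i)] $k(G_j)=qk_0$ and $N(G_j)=(q+j)N_0$ for all $j$.
\item[(ii)] For every shape $\Sigma$ with $1\le|\Sigma|\le r$ there is a polynomial $p_\Sigma$ of degree at most $r$ such that $p_\Sigma(0)=0$ and $\#(\Sigma,G_j)=p_\Sigma(q+j)$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a connected shape with $1\le|\Sigma|\le r$. We claim that there is a polynomial $\pi_\Sigma$ of degree at most $r$, with $\pi_\Sigma(0)=0$, such that every constellation $G$ with $c_m$ satellites of order $m$ satisfies
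\begin{equation}\label{e:additive}
\#(\Sigma,G)=\sum_mc_m\pi_\Sigma(m).
\end{equation}
The marks distinguish hub vertices from satellite vertices. If $\Sigma$ has only hub vertices, then each of its copies lies in an arc of the hub of length less than $r^2$. The marks on the hub have period $L$, so $\#(\Sigma,G)$ is a constant multiple of $N=\sum c_mm$, as required.

Now let $S$ be a connected set of at most $r$ vertices which meets a satellite. Each hub vertex of $S$ is at cyclic distance at most $r(r-1)$ from a middle vertex matched to a satellite vertex of $S$. All its neighbors in the hub therefore lie in its own block. It follows that $S$ is contained in a single satellite, of order $m$ say, together with the $m$ blocks matched to it, and that $S$ spans no edge between different blocks.

Let $G^{(m)}$ consist of this satellite and these blocks, with their marks and edges, but without the edges between blocks and without the same-satellite relation. We may assume that all satellite vertices of $\Sigma$ lie in the same satellite, as otherwise $\Sigma$ does not occur. The copies of $\Sigma$ meeting our satellite are then exactly the copies in $G^{(m)}$ of the shape $\Sigma^\circ$ obtained by forgetting that relation. A connected set of at most $r$ vertices of $G^{(m)}$ lies over an arc of $\mathbb Z/m\mathbb Z$ of length less than $r^2$. Since $m\ge L$, cyclic symmetry shows that the number of such sets of any given shape is $m$ times a constant independent of $m$. Proposition~\ref{p:count}, applied to $\Sigma^\circ$, now proves \eqref{e:additive}.

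From now on $m$ ranges over $L,\dots,L+r$. By \eqref{e:newton}, choose integers $e_m$ with $\sum_me_mp(m)=p(0)$ whenever $\deg p\le r$. Set $k_0=\sum_m(Em-1)$ and $N_0=\sum_mm$. Let $G_j$ have
\[
c_m=(q+j)+jk_0e_m
\]
satellites of order $m$. These numbers are positive when $q$ is large. We get $N(G_j)=(q+j)N_0$ and
\[
k(G_j)=\sum_mc_m(Em-1)=(q+j)k_0-jk_0=qk_0 .
\]
For connected $\Sigma$, equation \eqref{e:additive} gives $\#(\Sigma,G_j)=(q+j)\sum_m\pi_\Sigma(m)$. A second application of Proposition~\ref{p:count} gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $r=200s$. For $k=qk_0$, take $G_0,\dots,G_{r^2}$ from Lemma~\ref{lem:graphs}, and take $\gamma_0,\dots,\gamma_{r^2}$ from \eqref{e:newton} with $d=r^2$. Define
\[
U_k(\cS)=\sum_j\gamma_j\log t(G_j;\cS).
\]
We have $\sum\gamma_j=1$ and $\sum\gamma_jN(G_j)=0$. The numbers of vertices and edges of each kind are proportional to $N(G_j)$, so $U_k$ is a form and is invariant under scaling $A$. Together with \eqref{e:ideal}, this proves (i).

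For (ii), let $\nu_0$ be given by Lemma~\ref{lem:stable} with $\eps=\delta^{1/100}$, and put $\theta=\delta^{1/200}$. The choice of $\nu_0$ does not depend on $k$ or $\ell$, so it suffices to treat $U_k$. Let $G$ be one of the $G_j$. For $S\subseteq V(G)$, let $t_S$ be the value of \eqref{e:multi} with $\nu_v=\nu-\nu_0$ for $v\in S$ and $\nu_v=\nu_0$ otherwise. By multilinearity, \eqref{e:CS} and \eqref{e:ideal},
\[
t(G;\cS)=\sum_St_S,\qquad t_S=O(\theta^{|S|}),\qquad t_\emptyset=\omega^{N(G)}\zeta_k(\bn).
\]
In particular $t_\emptyset\ge\tau/2$ if $\delta_0$ is small, and $\bn$ is nonempty.

We claim that for $1\le|S|\le r$ the ratio $t_S/t_\emptyset$ is determined by $\nu$, $\nu_0$, $k$ and the shape of $S$, and so does not otherwise depend on $j$. The hub and each satellite remain connected and nonempty after $S$ is deleted, and each satellite keeps an edge to the hub. Thus an assignment of atoms of $\nu_0$ to $G-S$ which has nonzero weight again uses a common index $i$, and one index $h$ on each satellite.

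Fix $i$. Count the masses of the vertices outside $S$ and the factors of the edges missing $S$. All these assignments then have the same weight, and their total weight is $\omega^{N(G)}n_i^{-k}$ divided by
\begin{itemize}
\item $\kappa n_i^{-2}$ for each satellite vertex in $S$, and $\kappa n_i^{-1}$ for each hub vertex in $S$;
\item $an_i^{-2}$ for each red edge meeting $S$, and $bn_i^{-1}$ for each blue edge meeting $S$.
\end{itemize}
The shape of $S$ determines these divisors, since it records degrees in $G$. It remains to multiply by the integral, over the vertices of $S$, of the factors of the edges meeting $S$, averaged over independent uniform choices of $h$ for the satellites. In this integral, the outer end of a blue edge leaving $S$ carries $\eta_i$, and the outer end of a red edge leaving $S$ carries the vector $\xi_{ih}$ of its satellite. The shape records which vertices of $S$ share a satellite, so it determines this average too. Hence
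\[
t_S=\omega^{N(G)}\sum_in_i^{-k}\phi_i(\Sigma),
\]
where $\Sigma$ is the shape of $S$ and the numbers $\phi_i(\Sigma)$ do not depend on $G$. This proves the claim.

By the claim and Lemma~\ref{lem:graphs}(ii), there is a single polynomial $\Pi$ of degree at most $r$, with $\Pi(0)=0$, such that for every $j$ the sum $\sum_{1\le|S|\le r}t_S/t_\emptyset$ in $G_j$ equals $\Pi(q+j)$. These values are $O(\theta)$. Expanding the logarithm, we obtain
\[
\log t(G_j;\cS)=\log\zeta_k(\bn)+(q+j)N_0\log\omega+\sum_{p=1}^r\frac{(-1)^{p-1}}p\,\Pi(q+j)^p+O(\theta^{r+1}).
\]
Apart from the error term, the right side is a polynomial in $q+j$ of degree at most $r^2$, whose constant term is $\log\zeta_k(\bn)$. By \eqref{e:newton}, $U_k(\cS)=\log\zeta_k(\bn)+O(\theta^{r+1})$. Since $\theta^{r+1}\le\delta^s$, this proves (ii).
\end{proof}

\section{A nowhere differentiable function}\label{sec:psi}

Fix integers $s\ge2$ and $\ell\ge3$, and put $k=s\ell$. Constants in this section may depend on $s$ and $\ell$. For a nonempty multiset $\bn$ with $\zeta_\ell(\bn)<\infty$, let
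\[
u(\bn)=\log\zeta_k(\bn),\qquad w(\bn)=4\log\zeta_\ell(\bn)-3\log\zeta_k(\bn),
\]
and define
\[
\psi(x)=\inf\{w(\bn)+w(\bn'):u(\bn)-u(\bn')=x\}.
\]
A pair attaining the infimum is \emph{optimal at $x$}.

We have $\zeta_k\le\zeta_\ell$ and $\zeta_k\le\zeta_\ell^s$, and these imply $w\ge|u|$. For multisets not containing $1$ we also have $\zeta_k\le\zeta_\ell/8$. Call $\bn$ \emph{normal} if it contains $1$ exactly once and $\zeta_\ell(\bn)\le2$. If $w(\bn)$ is small, then both power sums are $1+O(w(\bn))$. Subtracting them shows that the entries other than $1$ contribute $O(w(\bn))$ to $\zeta_\ell(\bn)$. Thus every $\bn$ with $w(\bn)$ sufficiently small is normal and has $\zeta_\ell(\bn)\le3/2$.

In unions of multisets, multiplicities are added. The derivative of the logarithm lies in $[1/2,1]$ on $[1,2]$. So if $\bn$ and $\bn\cup\bc$ are both normal, then
\begin{equation}\label{e:add}
\tfrac12\zeta_k(\bc)\le u(\bn\cup\bc)-u(\bn)\le\zeta_k(\bc),\qquad
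\zeta_\ell(\bc)\le w(\bn\cup\bc)-w(\bn)\le4\zeta_\ell(\bc).
\end{equation}

\begin{lemma}\label{lem:psi}
There are $x_0,C>0$ such that the following hold on $[-x_0,x_0]$.
\begin{itemize}
\item[(i)] $0\le\psi<1$, and optimal pairs exist. Both members of any optimal pair are normal and satisfy $\zeta_1\le C$.
\item[(ii)] $|\psi(x)-\psi(x')|\le C|x-x'|^{1/s}$.
\item[(iii)] If $|x|<x_0$, then $\limsup_{x'\to x}|\psi(x')-\psi(x)|/|x'-x|^{1/s}\ge1$. In particular, $\psi$ is not differentiable at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le h<1$, let $\be(h)$ contain $2^i$ with multiplicity equal to the $i$th digit of $h$ in base $2^k$, for each $i\ge1$. Summing a geometric series from the first nonzero digit gives
\begin{equation}\label{e:digits}
\zeta_k(\be(h))=h,\qquad\zeta_\ell(\be(h))\le2^{k+1}h^{1/s}.
\end{equation}
The multisets $\{1\}\cup\be(e^{|x|}-1)$ and $\{1\}$ show that $\psi(x)=O(|x|^{1/s})$ near $0$. We can therefore choose $x_0$ so small that, on $[-x_0,x_0]$, we have $\psi<1$ and all nearly optimal pairs consist of normal multisets with $\zeta_\ell\le3/2$.

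Every sequence of normal multisets has a subsequence along which the multiplicity of each integer is eventually constant. Along it $\zeta_k$ converges to its value on the limit, since the entries exceeding $n$ contribute at most $2n^{\ell-k}$. Also $\zeta_\ell$ is lower semicontinuous, by Fatou's lemma. Hence optimal pairs exist.

Suppose that a member of an optimal pair has $m$ entries in $[2^i,2^{i+1})$, where $i\ge1$. Their contribution $h$ to $\zeta_k$ is less than $1$ and at most $m2^{-ki}$. Replacing them by $\be(h)$ preserves $u$, so optimality gives
\[
m2^{-\ell(i+1)}\le2^{k+1}m^{1/s}2^{-\ell i}.
\]
Thus $m=O(1)$, and $\zeta_1=O(1)$. This proves (i).

An optimal pair at $x$ becomes a competitor at $x'$ when we add a suitable $\be(h)$, with $h=O(|x-x'|)$, to one of its members. That member stays normal if $x_0$ is small. Now (ii) follows from \eqref{e:add} and \eqref{e:digits}.

For (iii), suppose first that some optimal pair at $x$ has an infinite member. Deleting a large entry $n$ gives, by \eqref{e:add}, a point $x'$ with $0<|x'-x|\le n^{-k}$ and $\psi(x')\le\psi(x)-n^{-\ell}$. Letting $n\to\infty$ proves the assertion.

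Otherwise, take $x_j\to x$ with $x_j\ne x$, and take optimal pairs at $x_j$ which converge in the above sense. By (ii) the limit pair is optimal at $x$, so both its members are finite. For large $j$, the pair at $x_j$ is therefore obtained from the limit pair by adding entries. If $\bc$ is the multiset of all added entries, then \eqref{e:add} gives
\[
|x_j-x|^{1/s}\le\zeta_k(\bc)^{1/s}\le\zeta_\ell(\bc)\le\psi(x_j)-\psi(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dim}
The graph of $\psi$ over any neighborhood of $0$ has Hausdorff dimension at least
\[
\sigma(s,\ell)=\frac{k-1}{k+1}+\frac1{\Lambda^s-1}\left(\frac1{\ell+1}-\frac\Lambda{k+1}\right),\qquad\text{where }\Lambda=\frac k{k-1}.
\]
For fixed $s$, this bound tends to $2-1/s$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The last assertion follows from $\Lambda^s-1\sim1/\ell$. For the first, let $M$ be large and put $M_j=M^{\Lambda^j}$ for $j\ge0$. Consider the multisets $\bn=\{1,n_0,n_1,\dots\}$ with $M_j\le n_j\le3M_j$. They satisfy $\sum_{i\ge j}n_i^{-p}\le2M_j^{-p}$ for $p\ge1$. In particular they are normal, and $u(\bn)$ lies in the given neighborhood and in $[-x_0,x_0]$.

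\emph{The point $(u(\bn),w(\bn))$ lies on the graph of $\psi$.} Let $(\bb,\bb')$ be optimal at $u(\bn)$, and write $\bb'=\{1\}\cup\bc'$. Comparison with $(\bn,\{1\})$ gives $w(\bb)+w(\bb')\le w(\bn)$. By \eqref{e:add}, equality will follow once we show that $\bb$ contains $\bn$. We have $\zeta_k(\bb)=\zeta_k(\bn)(1+\zeta_k(\bc'))$, so the comparison can be rewritten as the first of the inequalities
\[
4\log\zeta_\ell(\bn)-4\log\zeta_\ell(\bb)\ge4\log\zeta_\ell(\bb')-6\log\zeta_k(\bb')\ge\zeta_\ell(\bc').
\]
Hence $\zeta_\ell(\bb)+\frac14\zeta_\ell(\bc')\le\zeta_\ell(\bn)$.

Assume inductively that $\bb=\{1,n_0,\dots,n_{j-1}\}\cup\bc$. Put $n=n_j$ and $\theta=n^\ell\sum_{i>j}n_i^{-\ell}$. Since $k(\Lambda-1)=\Lambda$, we have $\theta^s=O(n^{-\Lambda})$. The relations above give
\begin{equation}\label{e:tail}
\zeta_\ell(\bc)+\tfrac14\zeta_\ell(\bc')\le(1+\theta)n^{-\ell},\qquad
n^{-k}\le\zeta_k(\bc)\le(1+\theta^s)n^{-k}+2\zeta_k(\bc').
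\end{equation}
Let $m$ be the least entry of $\bc$. From $n^{-k}\le m^{\ell-k}\zeta_\ell(\bc)$ we get $(m/n)^{k-\ell}\le1+\theta$. As $k-\ell\ge\ell$, this implies $m^{-\ell}\ge(1-\theta)n^{-\ell}$. By the first part of \eqref{e:tail}, both $\bc\setminus\{m\}$ and $\bc'$ have $\zeta_\ell=O(\theta n^{-\ell})$, and hence $\zeta_k=O(\theta^sn^{-k})$. The second part now gives $|m^{-k}-n^{-k}|=O(n^{-k-\Lambda})$. Since $\Lambda>1$ and $n\ge M$ is large, this forces $m=n$, and completes the induction.

\emph{A measure on these points.} Choose the integers $n_j\in[M_j,3M_j]$ independently and uniformly, so that each value has probability at most $1/M_j$. The point $(u(\bn),w(\bn))$ is a bi-Lipschitz image of $(\zeta_k(\bn),\zeta_\ell(\bn))\in[1,2]^2$, and we work with the latter.

Suppose that two sequences first differ at the index $j$. Since $k\Lambda>k+1$, the $j$th term dominates the later ones, and their values of $\zeta_k$ differ by at least $cM_j^{-k-1}$ for a constant $c>0$. Suppose in addition that they differ only at indices congruent to $j$ modulo $s$. Since $\ell\Lambda^s>\ell+1$, their values of $\zeta_\ell$ then differ by at least $cM_j^{-\ell-1}$.

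Let $Q\subseteq\RR^2$ have diameter less than $c\rho$, where $\rho$ is small. Let $j_1\ge1$ be the least index with $M_{j_1}^{k+1}>1/\rho$. Let $j_2$ be the least index in the progression $j_1,j_1+s,\dots$ with $M_{j_2}^{\ell+1}>1/\rho$. The event $(\zeta_k(\bn),\zeta_\ell(\bn))\in Q$ determines $n_j$ for all $j<j_1$. Given all the $n_j$ with $j$ outside the progression, it also determines those with $j<j_2$ in the progression. Summing two geometric series, we see that its probability is at most
\[
\exp\left(-\frac{\log M_{j_1}-\log M_0}{\Lambda-1}-\frac{\log M_{j_2}-\log M_{j_1}}{\Lambda^s-1}\right).
\]
We have $\rho^{-1/(k+1)}<M_{j_1}\le\rho^{-\Lambda/(k+1)}$ and $M_{j_2}>\rho^{-1/(\ell+1)}$, so this is $O_M(\rho^{\sigma(s,\ell)})$. The mass distribution principle finishes the proof.
\end{proof}

\section{The main result}\label{sec:main}

The error $\delta^s$ in Lemma~\ref{lem:key} is small enough to compensate for the H\"older exponent $1/s$ of $\psi$. This lets us replace the constraint $D=0$ by a penalty which is linear in $D$.

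\begin{theorem}\label{thm:main}
For every $\eps>0$ there exist graphs $F_0,F_1,F_2$, nonempty open intervals $I,J\subseteq(0,\infty)$, and a H\"older continuous function $\varphi\colon J\to[1,e)$ with the following properties.
\begin{itemize}
\item[(i)] For all $z\in I$, $x\in J$ and $y<e$,
\[
(z,xz,yz)\in P(F_0,F_1,F_2)\quad\Longleftrightarrow\quad y\ge\varphi(x).
\]
\item[(ii)] The function $\varphi$ is nowhere differentiable, and its graph has Hausdorff dimension greater than $2-\eps$.
\end{itemize}
Consequently, in some open subset of $\RR^3$ the boundary of $P(F_0,F_1,F_2)$ coincides with the graph of the continuous nowhere differentiable function $(z_0,z_1)\mapsto z_0\varphi(z_1/z_0)$, and has Hausdorff dimension greater than $3-\eps$.
\end{theorem}

\begin{proof}
Choose $s\ge2$ with $1/s<\eps$, and let $k_0$ be as in Lemma~\ref{lem:key}. Choose a multiple $\ell\ge3$ of $k_0$ so large that $\sigma(s,\ell)>2-\eps$ and that $U_\ell$ and $U_k$ are defined, where $k=s\ell$. Let $\psi$ and $x_0$ be as in Section~\ref{sec:psi}.

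Let $\Gamma$ be the disjoint union of the graphs $H^+$ and $H^-$ over all patterns $H$ occurring in $D$, $U_k$ or $U_\ell$. For a graphon $W$ with $t(\Gamma;W)>0$, write $\cS^\pm=\cS^\pm(W)$ and put
\begin{gather*}
\mathsf u(W)=U_k(\cS^+)-U_k(\cS^-),\qquad\mathsf D(W)=D(\cS^+)+D(\cS^-),\\
\mathsf w(W)=(4U_\ell-3U_k)(\cS^+)+(4U_\ell-3U_k)(\cS^-).
\end{gather*}

\emph{The construction.} We claim that there is $\tau>0$ such that, whenever $|x|\le x_0$, $0\le y\le1$ and $0<z\le2\tau$, some graphon $W$ satisfies
\begin{equation}\label{e:attain}
t(\Gamma;W)=z,\qquad\mathsf u(W)=x,\qquad\mathsf w(W)=\psi(x),\qquad\mathsf D(W)=y .
\end{equation}
Take an optimal pair $(\bn,\bn')$ at $x$. By Lemma~\ref{lem:psi}(i), the systems $\cS(\bn,\kappa)$ and $\cS(\bn',\kappa)$ are defined for some $\kappa>0$ independent of $x$. Multiply the function $A$ of the first by $e^{-y}$, and apply Proposition~\ref{p:encode}(ii). The constants $\lambda$ do not affect forms, so Lemma~\ref{lem:key}(i) gives the last three equations. Both multisets contain $1$, so a pattern $H$ has density at least $\kappa^{|V(H)|}e^{-|E(H)|}$ in each system. Thus $t(\Gamma;W)\ge2\tau$ for some $\tau>0$ independent of $x$ and $y$. Decreasing $\kappa$ lowers $t(\Gamma;W)$ continuously to any required $z$, and leaves the other three quantities unchanged.

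\emph{The inequality.} We claim that there is a positive integer $K$ such that
\begin{equation}\label{e:ineq}
\mathsf w(W)+K\mathsf D(W)\ge\psi(\mathsf u(W))\qquad\text{whenever }t(\Gamma;W)\ge\tau\text{ and }|\mathsf u(W)|\le x_0/2 .
\end{equation}
For such $W$, all the relevant patterns have density at least $\tau$ in $\cS^+$ and in $\cS^-$. Let $\delta_0$ be as in Lemma~\ref{lem:key}(ii), and suppose that $\mathsf D(W)<\delta\le\delta_0$. That lemma gives multisets $\bn,\bn'$ with
\[
x':=u(\bn)-u(\bn')=\mathsf u(W)+O(\delta^s),\qquad w(\bn)+w(\bn')=\mathsf w(W)+O(\delta^s).
\]
After decreasing $\delta_0$ we may assume that $|x'|\le x_0$. By the definition of $\psi$ and Lemma~\ref{lem:psi}(ii),
\[
\mathsf w(W)\ge\psi(x')-O(\delta^s)\ge\psi(\mathsf u(W))-O(\delta),
\]
with constants independent of $W$. Letting $\delta$ decrease to $\mathsf D(W)$ proves \eqref{e:ineq}, for all large $K$, when $\mathsf D(W)<\delta_0$. When $\mathsf D(W)\ge\delta_0$ it also holds for all large $K$, because $\psi<1$ and $\mathsf w$ is bounded on the graphons with $t(\Gamma;W)\ge\tau$.

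\emph{The three graphs.} Both $\mathsf u$ and $\mathsf w+K\mathsf D$ are integer combinations of the functions $\log t(H^\pm;\cdot)$. Let the integer $m$ exceed the absolute values of all their coefficients, and let $F_0$ consist of $m$ disjoint copies of $\Gamma$. Obtain $F_1$ from $F_0$ by changing the number of copies of each $H^\pm$ by its coefficient in $\mathsf u$. Obtain $F_2$ in the same way from $\mathsf w+K\mathsf D$. Whenever $t(F_0;W)>0$, we then have
\[
t(F_0;W)=t(\Gamma;W)^m,\qquad\frac{t(F_1;W)}{t(F_0;W)}=e^{\mathsf u(W)},\qquad\frac{t(F_2;W)}{t(F_0;W)}=e^{\mathsf w(W)+K\mathsf D(W)}.
\]
Set
\[
I=(\tau^m,(2\tau)^m),\qquad J=(e^{-x_0/2},e^{x_0/2}),\qquad\varphi(x)=e^{\psi(\log x)}.
\]
The forward implication in (i) is \eqref{e:ineq}. The reverse implication follows from \eqref{e:attain}, where $\mathsf w+K\mathsf D$ takes every value between $\psi(\mathsf u)$ and $\psi(\mathsf u)+K\ge1$. Part (ii), and H\"older continuity with exponent $1/s$, follow from Lemmas~\ref{lem:psi} and~\ref{lem:dim}.

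Finally, $(z,x,y)\mapsto(z,xz,yz)$ maps $I\times J\times(-\infty,e)$ diffeomorphically onto an open set. By (i) and the continuity of $\varphi$, the boundary of the profile in this set is the image of the product of $I$ with the graph of $\varphi$. Taking a product with an interval raises Hausdorff dimension by one.
\end{proof}

The conclusion does not depend on a choice of coordinates. The points at which a subset of $\RR^3$ has a tangent plane are covered by countably many Lipschitz surfaces (see~\cite[Chapter~15]{Mat}), so they form a set of dimension at most $2$. For $\eps<1$, the points at which our boundary has no tangent plane therefore form a set of dimension greater than $3-\eps$, and in particular of infinite area.

The next statement has the same form as the main theorem of~\cite{HN}, but without the side condition.

\begin{corollary}\label{cor:quantum}
For every $\eps>0$ there are quantum graphs $f,g$ and a nondegenerate interval on which
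\[
x\longmapsto\min\{t(g;W):t(f;W)=x\}
\]
is continuous and nowhere differentiable, and has a graph of Hausdorff dimension greater than $2-\eps$. This graph is an arc of the boundary of a linear image in $\RR^2$ of a region $T(\cF)$ of induced densities.
\end{corollary}

\begin{proof}
Keep the notation of the last proof. Fix $z_0\in I$ and a compact interval $J'\subseteq J$ containing $1$ in its interior. Let $p$ be the polynomial with $zp(z)=1-(1-z/z_0)^{2s}$, and put
\[
f=F_1\,p(F_0),\qquad g=F_2\,p(F_0)+K'(F_0-z_0)^2 .
\]
We show that for large $K'$ the minimum equals $\varphi(x)$ for all $x\in J'$. This value is attained by a graphon with densities $(z_0,xz_0,\varphi(x)z_0)$.

Conversely, let $t(f;W)=x\in J'$, and write $z=t(F_0;W)$ and $h=|z-z_0|$. If $h$ is less than a suitable constant $h_0>0$, then $z\in I$, and $x'=t(F_1;W)/z=x+O(h^{2s})$ lies in $J$. By Theorem~\ref{thm:main} and the H\"older bound,
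\[
t(F_2;W)\,p(z)\ge\varphi(x')\,zp(z)\ge\varphi(x)-O(h^2).
\]
So $t(g;W)\ge\varphi(x)$ for large $K'$. If $h\ge h_0$, the same inequality holds for large $K'$ because $t(F_2\,p(F_0);W)$ is bounded. Lemmas~\ref{lem:psi} and~\ref{lem:dim} give the required properties of $\varphi$ on $J'$. The last assertion holds because $t(f;\cdot)$ and $t(g;\cdot)$ are linear combinations of finitely many induced densities.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

{\bf Two graphs do not suffice.}
The boundary of $P(F_1,F_2)$ is always covered by two rectifiable curves, each of which has a tangent almost everywhere. This is a simple analogue of the theorem of~\cite{LMR} quoted in the introduction. We may assume that both graphs have edges, as otherwise the profile is a segment or a point.

For a graphon $W$, let $W^\lambda$, $0\le\lambda\le2$, move linearly from $0$ to $W$ and then from $W$ to $1$. Both densities are continuous and nondecreasing along this path. Hence the minimum $m(x)$ and the maximum $M(x)$ of $t(F_2;W)$ subject to $t(F_1;W)=x$ are nondecreasing in $x$. Let $W_0$ and $W_1$ attain them, and put $W_\theta=(1-\theta)W_0+\theta W_1$. The set of pairs $(\theta,\lambda)$ with $t(F_1;W_\theta^\lambda)=x$ is compact, and its fiber over each $\theta\in[0,1]$ is a nonempty interval. So this set is connected, and $t(F_2;\cdot)$ takes every value in $[m(x),M(x)]$ on it. The profile is thus the region between two monotone functions.

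\medskip
\noindent{\bf The measure of the boundary.}
Theorem~\ref{thm:main} cannot be strengthened to give a boundary of positive Lebesgue measure, for any profile $P=P(F_1,\dots,F_m)$. This is clear if $P$ lies in a proper algebraic subset of $\RR^m$, so suppose that it does not.

Consider the density map on graphons with $2^j$ equal steps. It is polynomial, and the Zariski closures of its images form an increasing chain of irreducible varieties. The chain stabilizes at a variety containing $P$, which must be $\RR^m$. So for some $j$ the map has rank $m$ on a dense set, and interior points of $P$ accumulate at $(1,\dots,1)$.

Let $S$ be the coordinatewise logarithm of $P\cap(0,1]^m$. Tensor products of graphons show that $S$ is closed under addition, a fact also used in~\cite{BRST}. Hence $\partial S+\operatorname{int}S\subseteq\operatorname{int}S$, and so $\partial S-\partial S$ misses $\operatorname{int}S$. It therefore contains no neighborhood of $0$. By Steinhaus's theorem, the difference set of a set of positive measure contains such a neighborhood. Thus $\partial S$, and with it $\partial P$, has measure zero.

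\medskip
\noindent{\bf Induced densities and connected graphs.}
Expanding $F_0,F_1,F_2$ in induced densities introduces many new coordinates, and our argument does not show that the points lying over the rough surface form a set of positive surface measure in the boundary of $T(\cF)$. Whether that boundary is always almost everywhere differentiable remains open. Our graphs are also disconnected, and we do not know whether Theorem~\ref{thm:main} has an analogue for connected graphs.

\begin{thebibliography}{BRST}

\bibitem[BR23]{BR23} G.~Blekherman and A.~Raymond, \emph{Ubiquity of power sums in graph profiles}, arXiv:2308.07422.

\bibitem[BR26]{BR26} G.~Blekherman and A.~Raymond, \emph{The lower boundary of the $\{K_2,K_p,K_q\}$-profile}, arXiv:2611.16140.

\bibitem[BRST]{BRST} G.~Blekherman, A.~Raymond, M.~Singh and R.~R.~Thomas, \emph{Tropicalization of graph profiles}, arXiv:2004.05207.

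\bibitem[CKM]{CKM} J.~W.~Cooper, D.~Kr\'al' and T.~L.~Martins, \emph{Finitely forcible graph limits are universal}, arXiv:1701.03846.

\bibitem[ELS]{ELS} P.~Erd\H{o}s, L.~Lov\'asz and J.~Spencer, \emph{Strong independence of graphcopy functions}, Graph Theory and Related Topics, Academic Press, 1979, 165--172.

\bibitem[GKL]{GKL} A.~Grzesik, D.~Kr\'al' and L.~M.~Lov\'asz, \emph{Elusive extremal graphs}, arXiv:1807.01141.

\bibitem[HaN]{HN} H.~Hatami and S.~Norin, \emph{On the boundary of the region defined by homomorphism densities}, arXiv:1612.09554.

\bibitem[HeN]{HeN} P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{Graphs and Homomorphisms}, Oxford University Press, 2004.

\bibitem[Kup]{Kup} I.~Kupka, \emph{Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{16} (1965), 954--957.

\bibitem[LMR]{LMR} X.~Liu, D.~Mubayi and C.~Reiher, \emph{The feasible region of induced graphs}, arXiv:2106.16203.

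\bibitem[LP]{LP} X.~Liu and O.~Pikhurko, \emph{Finite hypergraph families with rich extremal Tur\'an constructions via mixing patterns}, arXiv:2212.08636.

\bibitem[Lov]{Lov} L.~Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem[Mat]{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[Raz]{Raz} A.~A.~Razborov, \emph{On the minimal density of triangles in graphs}, Combin. Probab. Comput. \textbf{17} (2008), 603--618.

\bibitem[Rei]{Rei} C.~Reiher, \emph{The clique density theorem}, Ann. of Math. \textbf{184} (2016), 683--707.

\end{thebibliography}
\end{document}
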